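\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\title{Closed Formulas for the Frobenius Potentials of Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorem1}{Theorem}
\newtheorem{corollary1}[theorem1]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We compute the Frobenius potential on the orbit space of every irreducible finite Coxeter group. Each coefficient is a single sum over the vertices of the Coxeter graph, built from the eigenvectors of the adjacency matrix. In type $A$ this is the $\mathfrak{sl}_2$ formula of Pandharipande--Pixton--Zvonkine, and in types $D$ and $E$ it evaluates all genus zero primary Fan--Jarvis--Ruan--Witten invariants. The formula is a special case of one which holds for all well-generated complex reflection groups. As applications, we evaluate the $\lambda_g\lambda_{g-1}$ integrals of the $ADE$ theories in every genus, and we explain why Pasquier's graph algebras occur in these Frobenius manifolds.
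\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be an irreducible finite Coxeter group acting on $V=\C^\ell$, with degrees $2=d_1\leq\dots\leq d_\ell=h$ and exponents $m_i:=d_i-1$. By work of Saito and Dubrovin \cite{saito,d:orbits}, the orbit space $V/G$ is a Frobenius manifold. Concretely, there are distinguished basic invariants $t_1,\dots,t_\ell$, the \emph{flat coordinates}, and a polynomial solution $F$ of the WDVV equations, the \emph{potential}, such that
\[
F(s^{d_1}t_1,\dots,s^{d_\ell}t_\ell)=s^{2h+2}F(t_1,\dots,t_\ell).
\]
When $G$ has type $A$, $D$ or $E$, the Taylor coefficients of $F$ are genus zero primary invariants in Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{fjr}. Type $A_{r-1}$ is Witten's $r$-spin theory.

There are two standard ways of finding $F$:
\begin{enumerate}
\item solve for the flat coordinates, in the ring of invariants or in the unfolding of a singularity, and rewrite the geometric data in terms of them, or
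\item solve the WDVV equations recursively from a few initial values.
\end{enumerate}
Both are algorithms which must be run for one group at a time. In type $A$, Pandharipande--Pixton--Zvonkine found a closed answer \cite[Theorem 2]{ppz:r}: up to an elementary factor, each coefficient is the dimension of a space of $\mathfrak{sl}_2$ invariants. Combinatorial expressions for families of coefficients in the classical types appear in \cite{bdn}. The potentials of the exceptional groups were obtained by separate calculations; see \cite{dlz,z}. Inspection of the results showed that a special point of $V/G$ carries the algebra which Pasquier \cite{p} had attached to the Dynkin diagram \cite{lw,dlz,z}, and Zuber asked for a direct understanding of such coincidences \cite{z}.

The closest uniform result is due to Satake \cite{satake}, and was extended to complex reflection groups by Konishi--Minabe \cite{km}. They characterize the flat coordinates by their Taylor expansions at an eigenvector of a Coxeter element, and they express the product through higher coefficients of these expansions. The flat coordinates still have to be computed first.

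In this paper we give one closed formula for $F$ which is valid for all $G$ and involves no invariant polynomials. To our knowledge, none was previously available. We obtain it by showing that $F$ is a single weighted homogeneous piece of the Taylor series of Dubrovin's almost dual potential \cite{d:dual}, taken at a Coxeter eigenvector. The method also applies to complex reflection groups and to certain integrals in higher genus.

\subsection*{Statement of Results}

Let $s_a$ be the simple reflections, and let $o_{ab}$ be the order of $s_as_b$. The adjacency matrix of the Coxeter graph has entries $A_{aa}=0$ and $A_{ab}=2\cos(\pi/o_{ab})$ for $a\neq b$. Choose a real orthogonal matrix $P=(P_{ai})$ whose $i$-th column is an eigenvector of $A$ with eigenvalue $2\cos(\pi m_i/h)$, and whose first column is positive. The signs $\epsilon_a:=P_{a\ell}/P_{a1}$ form a two-coloring of the graph. Set
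\[
M_{i_1\cdots i_n}:=\sum_a\frac{P_{ai_1}\cdots P_{ai_n}}{P_{a1}^{\,n-2}}.
\]
The numbers $M_{ijk}$ are the structure constants of Pasquier's algebra.

\begin{theorem1}[Theorem \ref{coxeter}]\label{thm1}
For a suitable choice of flat coordinates and of the scale of the metric,
\[
\frac{\partial^nF}{\partial t_{i_1}\cdots\partial t_{i_n}}(0)=\frac{(n-3)!}{h^{n-3}}\,M_{i_1\cdots i_n}
\]
whenever $d_{i_1}+\dots+d_{i_n}=2h+2$.
\end{theorem1}

All other Taylor coefficients vanish by homogeneity. In type $A_{r-1}$ we have $P_{ai}=\sqrt{2/r}\,\sin(\pi ai/r)$, and the Verlinde formula turns Theorem \ref{thm1} into the result of \cite{ppz:r}.

The orbit space of a well-generated complex reflection group has a flat structure without a metric \cite{kms,kmsh}, and $F$ is replaced by a vector potential $(F^1,\dots,F^\ell)$. Examples were worked out in \cite{al,kms}. We deduce Theorem \ref{thm1} from the following formula, whose notation is explained in Section \ref{sec:main}.

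\begin{theorem1}[Theorem \ref{root}]\label{thm2}
Let $G$ be irreducible and well-generated, and let $(q;v_1,\dots,v_\ell)$ be a Coxeter frame. Then $F^k$ is the part of weight $h+d_k$ in
\[
\sum_H e_H\,v^k(\pi_Hq)\sum_{n\geq2}\frac{(-1)^n}{n(n-1)}\left(\sum_i\frac{\alpha_H(v_i)}{\alpha_H(q)}\,t_i\right)^n,
\]
where $H$ runs over the reflecting hyperplanes.
\end{theorem1}

Now let $G$ have type $A$, $D$ or $E$, and let $\Omega$ be the FJRW cohomological field theory (CohFT), normalized so that its potential is the one in Theorem \ref{thm1}. Write $\phi_i$ for the state corresponding to $\partial/\partial t_i$. The genus zero formula has a counterpart in every genus.

\begin{theorem1}[Theorem \ref{hodge}]\label{thm3}
If $g\geq1$ and $2g-2+d_{i_1}+\dots+d_{i_n}=h$, then
\begin{multline*}
\int_{\M_{g,n}}\lambda_g\lambda_{g-1}\,\Omega_{g,n}(\phi_{i_1},\dots,\phi_{i_n})\\
=\frac{|B_{2g}|}{2^g(2g)!}\cdot\frac{(2g-3+n)!}{h^{2g-3+n}}\sum_a\epsilon_a\frac{P_{ai_1}\cdots P_{ai_n}}{P_{a1}^{\,2g-2+n}},
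\end{multline*}
where $B_{2g}$ is the Bernoulli number. For all other indices the integral vanishes.
\end{theorem1}

Theorem \ref{thm1} also accounts for the observations of \cite{lw,dlz,z}, and it shows that Pasquier's constants control the signs in the whole potential.

\begin{corollary1}[Corollary \ref{pasquier}]\label{thm4}
For every $G$, the third derivatives of $F$ at $(h,0,\dots,0)$ are the numbers $M_{ijk}$. The coefficients of $F$ are all nonnegative if and only if the $M_{ijk}$ are.
\end{corollary1}

The $R$-matrix at this point is hypergeometric. This yields an explicit graph sum for the classes $\Omega_{g,n}$ themselves (Corollary \ref{classes}), extending the one found in \cite{ppz:r} for type $A$.

\subsection*{Plan of the Paper}

Section \ref{sec:main} recalls the flat structure on an orbit space and states the main formula. The proof occupies Section \ref{sec:proofs}. In Section \ref{sec:dual} we determine the almost dual product from its poles. In Section \ref{sec:regular} we rescale that product by a parameter $z$, prove that it is regular at $z=0$, and identify its value there. The remaining results are derived in Section \ref{sec:apps}.

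\section{Flat Structures and the Root Formula}\label{sec:main}

\subsection{Reflection Groups}

Let $G\subset GL(V)$ be an irreducible complex reflection group of rank $\ell$ which is \emph{well-generated}, that is, generated by $\ell$ reflections. As before, $2\leq d_1\leq\dots\leq d_\ell=h$ are the degrees and $m_i=d_i-1$. For a reflecting hyperplane $H$, let $\alpha_H$ be a linear equation of $H$, let $e_H$ be the order of its pointwise stabilizer, and let $\pi_H$ be the projection with kernel $H$ onto the line moved by that stabilizer. A vector is \emph{regular} if it lies on no $H$. Put $\zeta:=e^{2\pi\ii/h}$.

We use the following standard facts \cite{os,springer}; see also \cite[Section 2]{b}.
\begin{enumerate}[(a)]
\item $d_k<h$ for $k<\ell$, and $\sum_He_H=\ell h$.
\item Some $c\in G$ has a regular eigenvector with eigenvalue $\zeta$. Such a $c$ is called a \emph{Coxeter element}, and its eigenvalues are $\zeta^{-m_1},\dots,\zeta^{-m_\ell}$.
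\end{enumerate}

\subsection{The Flat Structure}

Given basic invariants $t_1,\dots,t_\ell$, we assign weight $d_k$ to $t_k$ and write $\partial_k:=\partial/\partial t_k$. Define the Euler field and a diagonal operator on vector fields by
\[
E:=\sum_k\frac{d_k}{h}t_k\partial_k,\qquad \nu(\partial_k):=\nu_k\partial_k,\qquad \nu_k:=\frac{m_k}{h}.
\]
Let $\nabla$ be the trivial connection in the coordinates $t$, and let $D$ be the trivial connection of the vector space $V$. The next theorem is due to Saito and Dubrovin for real groups. The general case is due to Kato--Mano--Sekiguchi, and we state it in the form given by Konishi--Minabe--Shiraishi.

\begin{theorem}[\cite{saito,d:orbits,kms,kmsh}]\label{flat}
There are basic invariants $t_k$ and polynomials $F^k(t)$ of weight $h+d_k$ with the following properties.
\begin{enumerate}[(i)]
\item The product $\partial_i\circ\partial_j:=\sum_kc_{ij}^k\partial_k$, where $c_{ij}^k:=\partial_i\partial_jF^k$, is associative with unit $e:=\partial_\ell$.
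\item Set $\cU:=E\circ$ and $X\star Y:=\cU^{-1}(X\circ Y)$. On a dense open set,
\begin{equation}\label{connections}
D_XY=\nabla_XY-\nu(X\star Y).
\end{equation}
\item Suppose $G$ is real, with invariant bilinear form $(\,,)$, and fix $\kappa\in\C^*$. Then $\eta(X,Y):=\kappa(\cU X,Y)$ is a metric which is constant in the coordinates $t$, and
\[
\eta(\partial_i\circ\partial_j,\partial_k)=\partial_i\partial_j\partial_kF
\]
for a polynomial $F$ of weight $2h+2$.
\end{enumerate}
The $t_k$ are unique up to linear changes which preserve the weights.
\end{theorem}

Rescaling $t_\ell$ multiplies $e$ and $\circ$ by inverse factors and does not affect $\star$. We refer to $\star$ as the \emph{dual product}. It is commutative and associative.

Let $C_i$ be the matrix of $\partial_i\circ$. Euler's identity gives $\cU_j^k=(1+\nu_k-\nu_j)\partial_jF^k$, and therefore
\begin{equation}\label{derivU}
\partial_i\cU=C_i+[\nu,C_i].
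\end{equation}
Also $\partial_\ell c_{ij}^k=\partial_ic_{\ell j}^k=0$, and $\cU(t+\sigma e)=\cU(t)+\sigma$. In particular, $\det\cU$ is a polynomial of weight $\ell h$ which is monic of degree $\ell$ in $t_\ell$.

\subsection{Coxeter Frames}

\begin{definition}
A \emph{Coxeter frame} $(q;v_1,\dots,v_\ell)$ consists of a regular vector $q$ and a basis of $V$ such that, for some $c\in G$,
\[
cq=\zeta q,\qquad cv_i=\zeta^{-m_i}v_i,\qquad v_\ell=q/h.
\]
The dual basis is denoted $v^1,\dots,v^\ell$.
\end{definition}

Frames exist by (b), and a frame removes the ambiguity in Theorem \ref{flat}.

\begin{lemma}\label{adapted}
Given a Coxeter frame, the flat coordinates can be chosen so that $t_k(q)=\delta_{k\ell}$ and $dt_k|_q=v^k$.
\end{lemma}

\begin{proof}
We have $t_k(q)=t_k(cq)=\zeta^{d_k}t_k(q)$, so $t_k(q)=0$ for $k<\ell$. Since $q\neq0$, we can rescale $t_\ell$ so that $t_\ell(q)=1$. Euler's identity then gives $dt_k|_q(v_\ell)=\delta_{k\ell}$. The covectors $dt_k|_q$ form a basis because $q$ is regular. Differentiating $t_k(cx)=t_k(x)$ at $q$ shows that $dt_k|_q(cv)=\zeta^{-m_k}dt_k|_q(v)$, so $dt_k|_q(v_j)=0$ unless $d_j=d_k$. A weight-preserving linear change of $t_1,\dots,t_{\ell-1}$ finishes the proof.
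\end{proof}

\subsection{The Root Formula}

Fix a Coxeter frame and the coordinates of Lemma \ref{adapted}. For $n\geq2$, define
\[
N^k_{i_1\cdots i_n}:=(-1)^n(n-2)!\sum_He_H\,v^k(\pi_Hq)\prod_{j=1}^n\frac{\alpha_H(v_{i_j})}{\alpha_H(q)}.
\]

\begin{theorem}\label{root}
If $\sum_jd_{i_j}=h+d_k$, then
\[
\partial_{i_1}\cdots\partial_{i_n}F^k(0)=N^k_{i_1\cdots i_n}.
\]
If $\sum_jd_{i_j}<h+d_k$, then $N^k_{i_1\cdots i_n}=0$.
\end{theorem}

The weight of $F^k$ exceeds $h$, so $F^k$ has no constant or linear term. Thus the first assertion determines $F^k$, and it is equivalent to Theorem \ref{thm2}.

\section{Proof of the Root Formula}\label{sec:proofs}

\subsection{The Dual Product}\label{sec:dual}

We regard $\star$ as a $G$-invariant rational tensor on $V$, and vectors $u,v,w\in V$ as constant vector fields. The expression in the next lemma was found by Dubrovin for real groups \cite{d:dual} and by Arsie--Lorenzoni for complex ones \cite{al}. We derive it from Theorem \ref{flat}, so as to cover all groups at once.

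\begin{lemma}\label{dual}
At a regular point $x\in V$,
\begin{equation}\label{dualformula}
u\star v=\sum_He_H\frac{\alpha_H(u)}{\alpha_H(x)}\,\pi_H(v).
\end{equation}
Moreover, $\det\cU$ is a constant multiple of the discriminant $\prod_H\alpha_H^{e_H}$.
\end{lemma}

\begin{proof}
We compute the polar part of $u\star v$ along each hyperplane.

\subsubsection*{Step 1: Symmetry}

Since $D_uv=0$, applying \eqref{connections} to the function $t_k$ gives
\begin{equation}\label{hessian}
\partial_u\partial_vt_k=\nu_k\,dt_k(u\star v).
\end{equation}
As $\nu_k\neq0$, the components of $u\star v$ in linear coordinates are homogeneous of degree $-1$ and have no poles off the hyperplanes. Differentiating \eqref{hessian} and applying it once more, we find
\[
\partial_w\partial_u\partial_vt_k=\nu_k\,dt_k\big(\partial_w(u\star v)\big)+\nu_k^2\,dt_k(w\star u\star v).
\]
Hence $\partial_w(u\star v)$ is symmetric in $u,v,w$.

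\subsubsection*{Step 2: Poles}

Fix $H$. Take linear coordinates $y=\alpha_H$ and $x_1,\dots,x_{\ell-1}$, where the $x_a$ are invariant under the pointwise stabilizer of $H$. Near the image of a general point of $H$, both $(y^{e_H},x_a)$ and $t$ are coordinate systems on $V/G$. By \eqref{hessian}, the functions $dx_a(u\star v)$ and $y^{e_H-1}dy(u\star v)$ are holomorphic near that point. So only $dy(u\star v)$ can have a pole, and its order is less than $e_H$.

By invariance under the stabilizer, the powers of $y$ in $dy(\partial_y\star\partial_y)$ are congruent to $-1$ modulo $e_H$, and those in $dy(\partial_y\star\partial_{x_a})$ are congruent to $0$. The first function therefore has at most a simple pole, and the second is holomorphic. Step 1 gives
\begin{align*}
\partial_y\,dy(\partial_{x_a}\star\partial_{x_b})&=\partial_{x_b}\,dy(\partial_y\star\partial_{x_a}),\\
\partial_{x_a}\,dy(\partial_y\star\partial_y)&=\partial_y\,dy(\partial_y\star\partial_{x_a}).
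\end{align*}
It follows that $dy(\partial_{x_a}\star\partial_{x_b})$ is holomorphic, and that the residue of $dy(\partial_y\star\partial_y)$ is a constant $k_H$. Consequently
\[
u\star v-\sum_Hk_H\frac{\alpha_H(u)}{\alpha_H(x)}\,\pi_H(v)
\]
has no poles on $V$. Being homogeneous of degree $-1$, it is zero.

\subsubsection*{Step 3: Residues}

The matrices $\cU$ and $C_i$ commute, so $\tr(\cU^{-1}[\nu,C_i])=0$. By \eqref{derivU} and Step 2,
\[
\partial_u\log\det\cU=\tr(u\star)=\sum_Hk_H\frac{\alpha_H(u)}{\alpha_H(x)}.
\]
Thus $\det\cU$ is a constant multiple of $\prod_H\alpha_H^{k_H}$. Since it is an invariant polynomial, each $k_H$ is a nonnegative integer multiple of $e_H$.

If $k_H=0$, then $\cU$ is invertible at the image of a general point of $H$, and \eqref{connections} makes $D$ a holomorphic connection on $V/G$ there. This is false, because the coordinate $Y=y^{e_H}$ satisfies $D(dY)=(1-1/e_H)\,dY^2/Y$. So $k_H\geq e_H$ for all $H$. Finally $\sum_Hk_H=\ell h=\sum_He_H$, which forces $k_H=e_H$.
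\end{proof}

\subsection{Regularity}\label{sec:regular}

We now expand around $q$, scaling each direction by its weight. Introduce variables $y_1,\dots,y_\ell$ and $s$, put $z:=s^h$, and set
\[
x(y,s):=q+\sum_is^{d_i}y_iv_i.
\]
The rescaled flat coordinates and the rescaled dual product are
\begin{align*}
T_k&:=s^{-d_k}\big(t_k(x(y,s))-\delta_{k\ell}\big),\\
S_{ij}^k&:=s^{d_i+d_j-d_k-h}\,v^k\big(v_i\star v_j|_{x(y,s)}\big).
\end{align*}
A priori these are Laurent series in $s$ with coefficients in $\C[y]$.

\begin{lemma}\label{regular}
We have $T_k\in\C[y,z]$ and $S_{ij}^k\in\C[y][[z]]$, and
\[
T_k|_{z=0}=y_k,\qquad S_{ij}^k|_{z=0}=c_{ij}^k(y).
\]
\end{lemma}

\begin{proof}
The definition of a frame gives $x(y,\zeta^{-1}s)=\zeta^{-1}c\,x(y,s)$. Hence every power of $s$ in the polynomial $t_k(x(y,s))-\delta_{k\ell}$ is congruent to $d_k$ modulo $h$. This polynomial vanishes at $s=0$, and $0<d_k\leq h$, so $T_k\in\C[y,z]$.

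At the point $x(y,s)$, homogeneity and the behavior of $c_{ab}^k$ and $\cU$ under translation by $e$ give
\begin{align*}
dt_a(v_i)&=s^{d_a-d_i}\,\partial T_a/\partial y_i,\\
c_{ab}^k(t)&=s^{h+d_k-d_a-d_b}\,c_{ab}^k(T),\\
\cU_b^k(t)&=s^{d_k-d_b}\big(\delta_b^k+z\,\cU_b^k(T)\big).
\end{align*}
Therefore $dt_k(v_i\star v_j)=s^{h+d_k-d_i-d_j}Q_{ij}^k$, where $Q_{ij}^k$ is the $k$-th component of
\[
Q_{ij}:=\big(1+z\,\cU(T)\big)^{-1}\left(\frac{\partial T}{\partial y_i}\circ_T\frac{\partial T}{\partial y_j}\right)
\]
and $\circ_T$ is the product with structure constants $c_{ab}^k(T)$. Clearly $Q_{ij}^k\in\C[y][[z]]$. Equation \eqref{hessian} and the definition of $S$ now read
\begin{equation}\label{twoequations}
\frac{\partial^2T_k}{\partial y_i\partial y_j}=z\,\nu_kQ_{ij}^k,\qquad
\sum_aS_{ij}^a\frac{\partial T_k}{\partial y_a}=Q_{ij}^k.
\end{equation}
The first equation says that $T|_{z=0}$ is affine linear in $y$. By Lemma \ref{adapted}, $T$ vanishes at $y=0$ and its Jacobian matrix there is the identity. So $T|_{z=0}=y$. The matrix $\partial T/\partial y$ is then invertible over $\C[y][[z]]$, and the second equation shows that $S_{ij}^k$ lies in this ring, with value $Q_{ij}^k|_{z=0}=c_{ij}^k(y)$ at $z=0$.
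\end{proof}

\begin{remark}
The identity $T|_{z=0}=y$ is the statement that flat coordinates are good basic invariants, proved in \cite{satake,km}. It is the assertion about $S$ which computes the potential.
\end{remark}

\begin{proof}[Proof of Theorem \ref{root}]
Differentiate \eqref{dualformula} at $q$ and use $\alpha_H(q)\pi_H(v)=\alpha_H(v)\pi_H(q)$. This gives
\[
\frac{\partial^{n-2}S_{i_1i_2}^k}{\partial y_{i_3}\cdots\partial y_{i_n}}\bigg|_{y=0}
=s^{\,d_{i_1}+\dots+d_{i_n}-d_k-h}\,N^k_{i_1\cdots i_n}.
\]
By Lemma \ref{regular}, the left side is regular at $s=0$, where its value is $\partial_{i_1}\cdots\partial_{i_n}F^k(0)$. Both assertions follow.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Coxeter Groups}

From now on $G$ is real. Normalize all roots by $(\alpha,\alpha)=2$, so that the simple roots satisfy $(\alpha_a,\alpha_b)=2\delta_{ab}-A_{ab}$. Let $P$ and $\epsilon$ be as in the introduction, let $c_\pm$ be the product of the $s_a$ with $\epsilon_a=\pm1$, and put $c:=c_+c_-$. By a theorem of Steinberg \cite{steinberg}, the roots split into $\ell$ orbits of $c$, each of size $h$, and the roots $\beta_a:=\epsilon_a\alpha_a$ represent these orbits.

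Set $\xi:=e^{\pi\ii/2h}$, so that $\xi^4=\zeta$ and $\xi^h=\ii$. Define vectors $q$ and $v_i$, and the constant in Theorem \ref{flat}(iii), by
\begin{equation}\label{frame}
(\beta_a,q)=\xi^{-\epsilon_a}P_{a1},\qquad
(\beta_a,v_i)=-\frac{\xi^{d_i+\epsilon_am_i}}{h}P_{ai},\qquad
\kappa=-\frac{2h^2}{\xi^2}.
\end{equation}
For $g\geq0$, consider the sum over positive roots
\[
\Sigma_g(i_1,\dots,i_n):=\sum_{\alpha>0}\frac{(\alpha,v_{i_1})\cdots(\alpha,v_{i_n})}{(\alpha,q)^{2g-2+n}}.
\]

\begin{lemma}\label{graph}
The vectors \eqref{frame} form a Coxeter frame. The sum $\Sigma_g(i_1,\dots,i_n)$ vanishes unless $2g-2+\sum_jd_{i_j}=ph$ for an integer $p$, and in that case
\[
\Sigma_g(i_1,\dots,i_n)=\frac{(-1)^{n+p}\,\xi^{2-2g}}{2h^{n-1}}\sum_a\epsilon_a^p\,\frac{P_{ai_1}\cdots P_{ai_n}}{P_{a1}^{\,2g-2+n}}.
\]
\end{lemma}

\begin{proof}
Consider vectors $x$ with $(\alpha_a,x)=x_{\epsilon_a}P_{ai}$ for a pair of numbers $(x_+,x_-)$. The element $c_\pm$ negates $x_\pm$ and adds $2\cos(\pi m_i/h)x_\pm$ to $x_\mp$. If $\theta=\xi^{\pm m_i}$, then $2\cos(\pi m_i/h)=\theta^2+\theta^{-2}$, and
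\[
(\theta,-\theta^{-1})\stackrel{c_-}{\longmapsto}(-\theta^{-3},\theta^{-1})\stackrel{c_+}{\longmapsto}\theta^{-4}(\theta,-\theta^{-1}).
\]
This proves $cv_i=\zeta^{-m_i}v_i$ and $cq=\zeta q$. The equality $v_\ell=q/h$ follows from $\xi^{h+\epsilon_ah}=-\epsilon_a$ and $P_{a\ell}=\epsilon_aP_{a1}$. No $(\beta_a,q)$ is zero, so $q$ is regular by Steinberg's theorem.

Put $w:=2g-2+\sum_jd_{i_j}$. The summand of $\Sigma_g$ is even in $\alpha$, so $\Sigma_g$ is half the sum over all roots. Replacing $\alpha$ by $c^{-1}\alpha$ multiplies the summand by $\zeta^{-w}$. Thus $\Sigma_g=0$ unless $w=ph$, and then $\Sigma_g$ is $h/2$ times the sum over the $\beta_a$. The summand at $\beta_a$ is
\[
(-h)^{-n}\,\xi^{2-2g}\,\xi^{w+\epsilon_aw}\,\frac{P_{ai_1}\cdots P_{ai_n}}{P_{a1}^{\,2g-2+n}},
\]
and $\xi^{w+\epsilon_aw}=(-\epsilon_a)^p$.
\end{proof}

For the rest of the paper we use the flat coordinates and the metric determined by \eqref{frame}.

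\begin{theorem}\label{coxeter}
If $\sum_jd_{i_j}=2h+2$, then
\[
\partial_{i_1}\cdots\partial_{i_n}F(0)=\frac{(n-3)!}{h^{n-3}}\,M_{i_1\cdots i_n}.
\]
If $n\geq3$ and $\sum_jd_{i_j}=h+2$, then
\begin{equation}\label{vanishing}
\sum_a\epsilon_a\frac{P_{ai_1}\cdots P_{ai_n}}{P_{a1}^{\,n-2}}=0.
\end{equation}
\end{theorem}

\begin{proof}
At $q$ we have $\cU=1$ and $\partial_i=v_i$. Hence $\eta_{ij}=\kappa(v_i,v_j)$, which vanishes unless $d_i+d_j=h+2$. If $H=\alpha^\perp$, then $e_H\pi_H(q)=(\alpha,q)\alpha$. So for $n\geq3$,
\[
\sum_k\eta_{ki_n}N^k_{i_1\cdots i_{n-1}}=\kappa\,(-1)^{n-1}(n-3)!\,\Sigma_0(i_1,\dots,i_n).
\]
By Theorem \ref{root}, the left side is $\partial_{i_1}\cdots\partial_{i_n}F(0)$ when $\sum_jd_{i_j}=2h+2$, and it is zero when $\sum_jd_{i_j}=h+2$. Now apply Lemma \ref{graph} with $p=2$ and with $p=1$.
\end{proof}

Taking $n=3$ and $i_3=\ell$ gives the metric:
\begin{equation}\label{metric}
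\eta_{ij}=\sum_a\epsilon_aP_{ai}P_{aj}.
\end{equation}
Indeed, multiplication by $\epsilon$ sends an eigenvector of $A$ with exponent $m$ to one with exponent $h-m$, so both sides vanish unless $d_i+d_j=h+2$.

\begin{remark}
For $H_3$ the degrees are $2,6,10$. If $\gamma$ is the golden ratio, the first two columns of $P$ are the normalizations of $(\gamma,\sqrt{1+\gamma^2},1)$ and $(-1,0,\gamma)$, and we take $\epsilon=(1,-1,1)$. The only sum not evaluated by orthogonality is $M_{222}=\sqrt2$. We get
\[
\frac{F(10t)}{10^3}=\frac{t_1t_3^2+t_2^2t_3}{2}+\frac{\sqrt2}{6}\,t_1^2t_2^3+\frac{t_1^5t_2^2}{10}+\frac{t_1^{11}}{990},
\]
which is Dubrovin's icosahedral potential after a rescaling.
\end{remark}

\subsection{Hodge Integrals}

In this subsection $G$ has type $A$, $D$ or $E$. We identify $V/G$ with the span of vectors $\phi_1,\dots,\phi_\ell$ by $t\mapsto\sum t_i\phi_i$. By \cite{fjr}, there is a CohFT $\Omega$ on this space with metric $\eta$, flat unit $e=\phi_\ell$ and genus zero primary potential $F$, such that $\Omega_{g,n}(\phi_{i_1},\dots,\phi_{i_n})$ has complex degree
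\begin{equation}\label{degree}
g-1+n-\frac{2g-2+\sum_jd_{i_j}}{h}.
\end{equation}
It is the FJRW theory mirror to the simple singularity of type $G$, with its metric rescaled to be $\eta$. In type $A_{r-1}$ it is Witten's class as normalized in \cite{ppz:r}.

For $\tau\in V/G$, the shifted theory is
\[
\Omega^\tau_{g,n}(\cdots):=\sum_{m\geq0}\frac1{m!}\,p_{m*}\Omega_{g,n+m}(\cdots,\tau,\dots,\tau),
\]
where $p_m$ forgets $m$ points. By \eqref{degree}, the sum is finite and $\Omega_{g,n}$ is its part of degree \eqref{degree}. Let $\mu:=\frac12-\nu$, which is skew with respect to $\eta$. We need two known results.

The first is Teleman's reconstruction theorem \cite{t}, in the conventions of \cite[Sections 2--3]{ppz:3}. Suppose the algebra at $\tau$ is semisimple, and let $\omega$ be the degree zero part of $\Omega^\tau$. Then $\Omega^\tau=R.\omega$ for a series $R(z)=1+R_1z+\cdots$ satisfying
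\begin{equation}\label{Rmatrix}
R(z)R^*(-z)=1,\qquad [R_{k+1},\cU(\tau)]=(k+\mu)R_k.
\end{equation}
Here $R.\omega$ is Givental's sum over stable graphs. Its legs carry $R^{-1}(\psi)$, and its vertices carry $\omega$ translated by $z(e-R^{-1}(z)e)$.

The second is Faber's socle formula \cite{f,gp,lx}. For $g\geq2$, the class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\M_g$, and for $k_j\geq0$ with $\sum_jk_j=g-2$,
\begin{equation}\label{faber}
\int_{\M_{g,m}}\lambda_g\lambda_{g-1}\prod_{j=1}^m\psi_j^{k_j+1}
=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\cdot\frac{(2g-3+m)!}{\prod_j(2k_j+1)!!}.
\end{equation}

\begin{theorem}\label{hodge}
For $g\geq1$, the integral of $\lambda_g\lambda_{g-1}\Omega_{g,n}(\phi_{i_1},\dots,\phi_{i_n})$ over $\M_{g,n}$ vanishes unless $2g-2+\sum_jd_{i_j}=h$. In that case it equals
\[
\frac{|B_{2g}|}{2^g(2g)!}\cdot\frac{(2g-3+n)!}{h^{2g-3+n}}\sum_a\epsilon_a\frac{P_{ai_1}\cdots P_{ai_n}}{P_{a1}^{\,2g-2+n}}.
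\]
\end{theorem}

\begin{proof}
The vanishing follows from \eqref{degree}. For $g=1$, the class $\lambda_1$ is $1/24$ times the pushforward of $[\M_{0,n+2}]$, so the integral is
\[
\frac1{24}\sum_{j,k}\eta^{jk}\,\partial_j\partial_k\partial_{i_1}\cdots\partial_{i_n}F(0).
\]
Equation \eqref{metric} gives $\sum_{j,k}\eta^{jk}P_{aj}P_{ak}=\epsilon_a$, and the claim follows from Theorem \ref{coxeter}.

Let $g\geq2$. We apply the residue theorem to the $G$-invariant rational function
\[
\Phi(x):=\sum_{\alpha>0}\big(\kappa(\alpha,x)^2\big)^{1-g},
\]
restricted to a line $\sigma\mapsto\tau+\sigma e$ in $V/G$. By Lemma \ref{dual}, $\det\cU$ is a reduced equation of the discriminant. For general $\tau$, the line therefore meets the discriminant transversally at $\ell$ points $\sigma=-u_b$, and each is the image of a point lying on a single hyperplane. The $u_b$ are the eigenvalues of $\cU(\tau)$. They are distinct, so the algebra at $\tau$ is semisimple. Let $\varpi_b$ be the corresponding idempotents and put $\Delta_b:=\eta(\varpi_b,\varpi_b)^{-1}$.

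\subsubsection*{Step 1: The Integral in Terms of $R$}

Define numbers $\rho_{b,k}$, with $\rho_{b,0}=1$, and series $f_b$ by
\[
R^{-1}(z)e=\sum_{b,k}\rho_{b,k}z^k\varpi_b,\qquad
f_b(X):=\sum_{k\geq0}\frac{\rho_{b,k}X^k}{(2k+1)!!}.
\]
Only the graph without edges contributes to the integral of $\lambda_g\lambda_{g-1}\Omega^\tau_{g,0}$. Since $\omega_{g,m}(\varpi_b,\dots,\varpi_b)=\Delta_b^{g-1}$, formula \eqref{faber} and the binomial identity
\[
\sum_{m\geq0}\frac{(2g-3+m)!}{m!}(1-f_b)^m=(2g-3)!\,f_b^{2-2g}
\]
give
\begin{equation}\label{step1}
\int_{\M_g}\lambda_g\lambda_{g-1}\Omega^\tau_{g,0}
=\frac{|B_{2g}|(2g-3)!}{2^{2g-1}(2g)!}\sum_b\Delta_b^{g-1}\,[X^{g-2}]f_b(X)^{2-2g}.
\end{equation}

\subsubsection*{Step 2: Finite Residues}

We use the relation between $R$ and vanishing periods, which is due to Givental \cite{g}; the short derivation below fixes the constants. Put $w:=\sigma+u_b$. Lift the line to $V$ near $w=0$, and let $\alpha$ be the positive root which vanishes there. Then $\varphi:=\kappa(\alpha,x)$ is a square root of a local coordinate on $V/G$, so its $\eta$-gradient along the line has an expansion
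\[
I=\sum_{k\geq0}I_kw^{k-1/2}.
\]
By Theorem \ref{flat}(iii), $(\cU(\tau)+\sigma)I$ is the constant vector field $\alpha$. Using \eqref{connections}, the equation $D_e\alpha=0$ becomes
\[
(\cU(\tau)+\sigma)\frac{dI}{d\sigma}=-\left(\mu+\tfrac12\right)I.
\]
Equivalently, $I_0=C\varpi_b$ for a constant $C$, and
\[
\left(k+\tfrac12\right)(u_b-\cU(\tau))I_{k+1}=(k+\mu)I_k.
\]
This equation determines $I_{k+1}$ modulo $\varpi_b$. The next equation requires $\eta(\varpi_b,(k+1+\mu)I_{k+1})=0$, and this fixes the remaining component because $\eta(\varpi_b,\mu\varpi_b)=0$. Comparing with \eqref{Rmatrix}, we conclude that
\[
I_k=\frac{2^kC}{(2k-1)!!}\,R_k\varpi_b.
\]

Letting $w\to0$ in $\eta(I,(\cU(\tau)+\sigma)I)=\kappa(\alpha,\alpha)$ gives $C^2=2\kappa\Delta_b$. The first equation in \eqref{Rmatrix} gives $\eta(R_k\varpi_b,e)=(-1)^k\rho_{b,k}/\Delta_b$. Integrating $d\varphi/d\sigma=\eta(I,e)$, we obtain
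\[
\varphi=\frac{2C}{\Delta_b}\,w^{1/2}f_b(-2w),\qquad
\kappa(\alpha,x)^2=\frac{8w}{\Delta_b}\,f_b(-2w)^2.
\]
The other positive roots do not vanish at $w=0$, so
\[
\Res_{\sigma=-u_b}\Phi\,d\sigma=\frac{(-1)^g}{2^{2g-1}}\,\Delta_b^{g-1}\,[X^{g-2}]f_b(X)^{2-2g}.
\]
The sum of these residues is the coefficient of $\sigma^{-1}$ in the expansion of $\Phi$ at infinity. By \eqref{step1},
\begin{equation}\label{step2}
\int_{\M_g}\lambda_g\lambda_{g-1}\Omega^\tau_{g,0}=(-1)^g\,\frac{|B_{2g}|(2g-3)!}{(2g)!}\,[\sigma^{-1}]\Phi.
\end{equation}

\subsubsection*{Step 3: The Residue at Infinity}

Take $s^h=1/\sigma$ in Lemma \ref{regular}. The equation $T=\tau$ has a solution $y=\tau+O(s^h)$, and the point $s^{-1}x(y,s)$ lies over $\tau+\sigma e$. Expanding $\Phi$ at this point gives
\[
\Phi=\kappa^{1-g}\sum_{n\geq0}\frac{(-1)^n(2g-3+n)!}{(2g-3)!\,n!}
\sum_{i_1,\dots,i_n}\Sigma_g(i_1,\dots,i_n)\,s^{2g-2}\prod_js^{d_{i_j}}y_{i_j}.
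\]
By Lemma \ref{graph}, only the terms in which $2g-2+\sum_jd_{i_j}$ is a positive multiple of $h$ survive. So $[\sigma^{-1}]\Phi$ is obtained by keeping those where it equals $h$ and replacing $y$ by $\tau$.

Both sides of \eqref{step2} are now polynomials in $\tau$. Comparing their coefficients, we see that the integral in the theorem is
\[
(-1)^{g+n}\,\frac{|B_{2g}|(2g-3+n)!}{(2g)!}\,\kappa^{1-g}\,\Sigma_g(i_1,\dots,i_n).
\]
It remains to substitute $\kappa=-2h^2\xi^{-2}$ and apply Lemma \ref{graph} with $p=1$.
\end{proof}

\begin{remark}
For $A_1$ and $g=2$, the theorem returns $\int_{\M_2}\lambda_1\lambda_2=1/5760$. For $A_3$ and $g=3$ it gives $1/92160$. Since $\int_{\M_3}\lambda_1\lambda_2\lambda_3=1/1451520$, this agrees with the expression $\frac{63}{4}\lambda_1-\frac32\delta_0-\frac94\delta_1$ for Witten's $4$-spin class on $\M_3$ which one finds from test curves.
\end{remark}

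\subsection{Pasquier Algebras}

The index $1$ can be added to or deleted from $M_{i_1\cdots i_n}$ without changing its value. This is the reason why the graph algebra appears on the $t_1$ axis.

\begin{corollary}\label{pasquier}
Let $G$ be any irreducible finite Coxeter group, and let $\tau_0:=(h,0,\dots,0)$. Then
\[
\partial_i\partial_j\partial_kF(\tau_0)=M_{ijk}
\]
for all $i,j,k$. The coefficients of $F$ are all nonnegative if and only if the $M_{ijk}$ are.
\end{corollary}

\begin{proof}
Put $d:=d_i+d_j+d_k$. If $d+2p=2h+2$ for an integer $p\geq0$, then by Theorem \ref{coxeter} the left side is
\[
\frac{h^p}{p!}\cdot\frac{p!}{h^p}\,M_{ijk1\cdots1}=M_{ijk}.
\]
Otherwise the left side is zero, and we must show that $M_{ijk}=0$.

Suppose $d=2h+4+2p$ with $p\geq0$. By linearity, \eqref{vanishing} holds for arbitrary eigenvectors with the stated degrees. Apply it to $p$ copies of the first column of $P$ together with columns $i,j,k$, each multiplied by $\epsilon$. The degrees add up to $2p+3(h+2)-d=h+2$, and the sum in \eqref{vanishing} is $M_{ijk}$.

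Suppose $d$ is odd. Then $G$ has an odd degree, so it is $A_\ell$, $D_{2k+1}$, $E_6$ or $I_2(2k+1)$. In each case the nontrivial symmetry of the graph multiplies the $i$-th column of $P$ by $(-1)^{d_i}$. Hence $M_{ijk}=-M_{ijk}$.

If $F$ has nonnegative coefficients, then the $M_{ijk}$ are nonnegative by the first assertion. The converse follows by induction from Theorem \ref{coxeter} and the identity $M_{i_1\cdots i_n}=\sum_kM_{i_1i_2k}M_{ki_3\cdots i_n}$, which holds because $P$ is orthogonal.
\end{proof}

Identify $\phi_i$ with the function $a\mapsto\epsilon_aP_{ai}/P_{a1}$ on the vertices of the graph. By Corollary \ref{pasquier} and \eqref{metric}, the product at $\tau_0$ becomes pointwise multiplication, and the idempotent at the vertex $a$ has squared norm $\epsilon_aP_{a1}^2$. Write $\epsilon$ also for multiplication by the function $\phi_1=\epsilon$. We can now carry the argument of \cite{ppz:r} over to types $D$ and $E$.

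\begin{corollary}\label{classes}
In types $A$, $D$ and $E$, the class $\Omega_{g,n}(\phi_{i_1},\dots,\phi_{i_n})$ is the part of degree \eqref{degree} in $R.\omega$, where
\begin{align*}
\omega_{g,n}(\phi_{i_1},\dots,\phi_{i_n})&=\sum_a\epsilon_a^{g-1+n}\,\frac{P_{ai_1}\cdots P_{ai_n}}{P_{a1}^{\,2g-2+n}},\\
R(z)&=\sum_{k\geq0}\frac{(\mu)_k(1-\mu)_k}{4^kk!}\,\epsilon^kz^k,
\end{align*}
and $(x)_k:=x(x+1)\cdots(x+k-1)$.
\end{corollary}

\begin{proof}
The algebra at $\tau_0$ is semisimple, and its idempotents give the stated formula for $\omega$. We have $\cU(\tau_0)=2\epsilon$, with $\epsilon^2=1$ and $\epsilon\mu=-\mu\epsilon$. Write the proposed coefficient of $z^k$ as $r_k(\mu)\epsilon^k$. The recursion in \eqref{Rmatrix} then reads
\[
2\big(r_{k+1}(x)-r_{k+1}(-x)\big)=(k+x)\,r_k(x).
\]
This is immediate from $r_0=1$ and
\[
r_k(x)=\frac{x(k-x)}{4^kk!}\prod_{j=1}^{k-1}(j^2-x^2)\qquad(k\geq1).
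\]

For uniqueness, suppose two solutions first differ in order $k\geq1$, by a matrix $Z$. Then $Z$ commutes with $\epsilon$, so $\mu Z$ anticommutes with $\epsilon$. The matrix $(k+\mu)Z$ is a commutator with $\epsilon$, so it anticommutes with $\epsilon$ as well. Thus $kZ$ both commutes and anticommutes with $\epsilon$, and $Z=0$. Teleman's theorem at $\tau_0$ completes the proof.
\end{proof}

\end{document}
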